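\documentclass[12pt]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\allowdisplaybreaks

\begin{document}

\begin{center}
\begin{large}
\textsc{On Abbott's Problem of the Visibility of Lattice Points}
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $d\geq 2$, and let $F_d(n)$ be the least size of a subset of
$\{1,\dots,n\}^d$ from which every point of this cube is visible.
We prove that $F_d(n)\sim\zeta(d)\log n/\log\log n$. This settles a
problem going back to Abbott (1974). For $d=2$ the order of magnitude of
$F_d(n)$ was open, and for $d\geq3$ the constant was. The asymptotic
minimum is attained, for all $n$ at once, by the initial segments of a
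single sequence of lattice points.
\end{abstract}

\section{Introduction and results}

\subsection{Preliminaries}

Let $d\geq 2$ be fixed, let $n$ be a large integer and put
$B_n:=\{1,\dots,n\}^d$. A point $x\in\Z^d$ is \emph{visible} from
$s\in\Z^d$ if $x\neq s$ and no lattice point lies strictly between them.
This is equivalent to
\[
  x\not\equiv s\ (p)\quad\text{for every prime }p,
\]
where congruences of vectors are read coordinatewise. For a finite set
$S\subset\Z^d$ let
\[
  V(S,x):=\#\{s\in S:\ x\text{ is visible from }s\}.
\]
The problem is to determine
\[
  F_d(n):=\min\{|S|:\ S\subseteq B_n,\ V(S,x)\geq1\text{ for all }x\in B_n\}.
\]
We write $f_d(n)$ for the same minimum over all $S\subset\Z^d$, so that
$f_d(n)\leq F_d(n)$.

Abbott \cite{Ab} showed that $\log n/(2\log\log n)<F_2(n)<4\log n$; see
also the book of Erd\H{o}s, Gruber and Hammer \cite{EGH}. An explicit
construction of Adhikari and Balasubramanian \cite{AB} gives
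\[
  F_2(n)\ll\frac{\log n\,\log\log\log n}{\log\log n},
\]
which is the best earlier bound in the plane that we know of. For
$d\geq3$, Adhikari and Chen \cite{AC} obtained the correct order
$\log n/\log\log n$. Chen and Cheng \cite{CC} then proved
\[
  (\zeta(d)+o(1))\frac{\log n}{\log\log n}\leq f_d(n)\leq F_d(n)
  \leq(\zeta(d-1)+o(1))\frac{\log n}{\log\log n},
\]
with the lower bound for $d\geq2$ and the upper bound for $d\geq3$.

We close these gaps by the following estimate, in which
$\|x\|:=\max\{2,|x_1|,\dots,|x_d|\}$.

\begin{theorem}\label{th1}
For every $d\geq2$ there are a constant $C$ and a sequence
$s_1,s_2,\dots$ of distinct points of $\N^d$, with $\log\|s_k\|\ll k$,
such that
\[
  V(\{s_1,\dots,s_k\},x)\geq\frac{k}{\zeta(d)}-\frac{\log\|x\|}{\log k}
  -C\,\frac{k\log\log k}{\log k}
\]
for all $k\geq3$ and all $x\in\Z^d$.
\end{theorem}

\textbf{Definition.} Let $p_1<p_2<\cdots$ be the primes. By $K=K(n)$ we
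mean the largest integer with $p_1\cdots p_K\leq n$. The prime number
theorem gives
\begin{equation}\label{eqK}
  K=\frac{\log n}{\log\log n}+O\Bigl(\frac{\log n}{(\log\log n)^2}\Bigr).
\end{equation}

The two main terms in Theorem \ref{th1} are best possible. This is seen
from the next lemma, a quantitative form of the known lower bound, whose
short proof we include in paragraph \ref{sharp}.

\begin{lemma}\label{lem1}
Let $S\subset\Z^d$ have $k$ elements, $1\leq k<K^2$. Then some
$x\in B_n\setminus S$ satisfies
\[
  V(S,x)\leq\max\Bigl\{0,\ \frac{k}{\zeta(d)}-K+O(k^{1/d})\Bigr\}.
\]
\end{lemma}

Together the two statements solve Abbott's problem.

\begin{theorem}\label{th2}
For every $d\geq2$ we have
\[
  F_d(n)=\zeta(d)\,\frac{\log n}{\log\log n}
  \Bigl(1+O\Bigl(\frac{\log\log\log n}{\log\log n}\Bigr)\Bigr).
\]
In particular $F_2(n)\sim\frac{\pi^2}{6}\log n/\log\log n$.
\end{theorem}

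If the points may lie outside the cube, the error term can be made smaller.

\begin{theorem}\label{th3}
We have $f_2(n)=\zeta(2)K+O(K/\log K)$, and
\[
  f_d(n)=\zeta(d)K+O(K^{2/(d+1)})\qquad\text{for }d\geq3.
\]
\end{theorem}

Since the point in Lemma \ref{lem1} lies outside $S$, both theorems
remain true if the points of $S$ themselves need not be seen.

The sets in Theorem \ref{th3} are explicit, whereas the sequence in
Theorem \ref{th1} is found by a random choice. We do not know whether
the factor $\log\log\log n$ in the error term of Theorem \ref{th2} is
necessary.

\textbf{Notation.} The letter $p$ always stands for a prime. We write
$\mu$ for the M\"obius function, $\omega(q)$ for the number of prime
divisors of $q$, and $\pi(y)$ for the number of primes up to $y$. The
second unit vector of $\Z^d$ is $e_2$. Probability and expectation are
$\Prob$ and $\E$. Implied constants depend at most on $d$.

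\subsection{Proceeding by random columns}

The small primes hide a proportion $1-1/\zeta(d)$ of a well distributed
set from $x$, and a large prime should hide only one point. If all points
have the same first coordinate $a$, then the primes involved divide the
single number $x_1-a$, so there are few of them. Such a set, however, is
badly distributed modulo small primes. We therefore put $k$ points on
$(\log k)^{O(1)}$ random parallel segments. This many segments suffice
for the small primes. At the same time the numbers $x_1-a$ belonging to
them have, all together, hardly more relevant prime factors than one
number of that size can have.

For $m\geq64$ let
\[
  w_m:=m^9,\quad t_m:=\lceil 2^m/m^9\rceil,\quad z_m:=m^6,\quad
  Y_m:=2^{m^2},\quad N_m:=Y_m^{\,t_m}.
\]
These are nondecreasing in $m$, and we have $t_m\leq2^m\leq Y_m$ and
\begin{equation}\label{eqsize}
  2^m\leq w_mt_m\leq2^{m+1}.
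\end{equation}
Split the positive integers into consecutive blocks $I_{64},I_{65},\dots$
with $|I_m|=w_m$. For $j\in I_m$ choose
\[
  a_j=(a_{j1},\dots,a_{jd})\in\{jN_m+1,\dots,(j+1)N_m\}^d
\]
uniformly at random, independently for different $j$. The first
coordinates $a_{j1}$ are then pairwise distinct. For every coordinate
$\nu$ and every residue class $c$ mod $q$ we have
\begin{equation}\label{eqprob}
  \Bigl|\Prob\bigl(a_{j\nu}\equiv c\ (q)\bigr)-\frac1q\Bigr|\leq\frac1{N_m}
  \qquad(j\in I_m).
\end{equation}

For $j\in I_m$ define the \emph{column}
\[
  C_j:=\{a_j+ie_2:\ 1\leq i\leq t_m\}.
\]
Our sequence $s_1,s_2,\dots$ lists the points of $C_1$, then those of
$C_2$, and so on. If $s_k\in C_j$ with $j\in I_m$ and $m>64$, then
\eqref{eqsize} gives
\begin{equation}\label{eqkm}
  2^{m-1}\leq k\leq2^{m+2}.
\end{equation}
Moreover $j\leq m^{10}$ and $\log N_m\leq2^{m+1}/m^7$. Hence for large
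$m$ all coordinates of $a_j$ and of $s_k$ are at most $\exp(2^m)$. In
particular $\log\|s_k\|\ll k$.

Say that $p$ \emph{hides} $s$ from $x$ if $s\equiv x\ (p)$. For
$j\in I_m$ and $x\in\Z^d$ we sort the primes by size and put
\begin{align*}
  M_j(x)&:=\#\{s\in C_j:\ s\not\equiv x\ (p)\text{ for all }p\leq z_m\},\\
  R_j(x)&:=\sum_{\substack{z_m<p\leq t_m\\ p\mid x_1-a_{j1}}}\frac1p,\\
  U_j(x)&:=\min\bigl\{t_m,\ \#\{p\leq Y_m:\ p\mid x_1-a_{j1}\}\bigr\},\\
  W_j(x)&:=\min\Bigl\{t_m,\ \#\Bigl\{p>Y_m:\ p\mid x_1-a_{j1},\
     p\mid\prod_{i=1}^{t_m}(x_2-a_{j2}-i)\Bigr\}\Bigr\},
\end{align*}
except that $U_j(x):=W_j(x):=0$ if $x_1=a_{j1}$.

If $p$ hides $a_j+ie_2$, then $p\mid x_1-a_{j1}$ and
$i\equiv x_2-a_{j2}\ (p)$. So $p$ hides at most $2t_m/p$ points of $C_j$
if $p\leq t_m$, and at most one if $p>t_m$. It follows that
\begin{equation}\label{eqdec}
  V(C_j,x)\geq M_j(x)-2t_mR_j(x)-U_j(x)-W_j(x)
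  \qquad\text{if }x_1\neq a_{j1}.
\end{equation}

The main term comes from $M_j$.

\begin{prop}\label{prop1}
Almost surely the following holds for all large $m$. For every initial
segment $I$ of $I_m$ and every $x\in\Z^d$,
\[
  \sum_{j\in I}M_j(x)\geq\frac{|I|\,t_m}{\zeta(d)}-\frac{2w_mt_m}{m}.
\]
\end{prop}

Section \ref{secsmall} contains the proofs of Proposition \ref{prop1} and
Lemma \ref{lem1}. The terms $R_j$ are treated in section \ref{secmax}. In
section \ref{secconc} we deduce Theorem \ref{th1}, assuming two lemmas on
$U_j$ and $W_j$ which are established in section \ref{seclarge}.
Theorems \ref{th2} and \ref{th3} follow in section \ref{seclast}.

\section{Estimates for the small primes}\label{secsmall}

\subsection{The main term}

We use Hoeffding's inequality \cite{Ho}: if $X_1,\dots,X_r$ are
independent with values in $[0,t]$, if $X$ is their sum and $\lambda>0$,
then
\[
  \Prob(X\leq\E X-\lambda)\leq\exp\bigl(-2\lambda^2/(rt^2)\bigr).
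\]

\textbf{Proof of Proposition \ref{prop1}.}
Let $P:=\prod_{p\leq z_m}p\leq4^{m^6}$. Since $N_m\geq2^{t_m}$, we have
$dP/N_m\leq1/m$ for large $m$.

Fix $x$, $j\in I_m$ and $1\leq i\leq t_m$. The point $a_j+ie_2$ is
counted by $M_j(x)$ exactly when $a_j$ lies in one of
\[
  P^d\prod_{p\leq z_m}(1-p^{-d})\geq\frac{P^d}{\zeta(d)}
\]
classes of $(\Z/P\Z)^d$. By \eqref{eqprob} each class has probability at
least $(1/P-1/N_m)^d\geq P^{-d}(1-1/m)$. Therefore
\[
  \E M_j(x)\geq t_m\Bigl(\frac1{\zeta(d)}-\frac1m\Bigr).
\]
Now apply Hoeffding's inequality with $\lambda=w_mt_m/m$. For fixed $I$
and $x$ the asserted bound fails with probability at most
$\exp(-2w_m/m^2)=\exp(-2m^7)$.

There are $w_m$ nonempty initial segments, and $M_j(x)$ depends only on
$x$ mod $P$. So the probability of any failure for a given $m$ is at most
$m^94^{dm^6}\exp(-2m^7)$. This is summable over $m$, and the
Borel--Cantelli lemma finishes the proof. \hfill$\square$

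\subsection{Sharpness of the main term}\label{sharp}

The use of the Chinese Remainder Theorem in the following argument is
due to Abbott \cite{Ab}, and the gain of the factor $\zeta(d)$ to Chen
and Cheng \cite{CC}.

\textbf{Proof of Lemma \ref{lem1}.}
Put $S_0:=S$. For $i=1,\dots,K-1$ choose a class $c_i\in(\Z/p_i\Z)^d$
which contains as many points of $S_{i-1}$ as possible, and let $S_i$
consist of the remaining points. Then
\[
  |S_i|\leq(1-p_i^{-d})|S_{i-1}|\qquad\text{and}\qquad
  |S_i|\leq\max\{0,|S_{i-1}|-1\}.
\]
Let $r:=\pi(k^{1/d})$, so that $r\leq k^{1/d}<K$. The first inequality
yields
\[
  |S_r|\leq k\prod_{p\leq k^{1/d}}(1-p^{-d})=\frac k{\zeta(d)}+O(k^{1/d}).
\]
The second one, used for $r<i\leq K-1$, then gives
\[
  |S_{K-1}|\leq\max\Bigl\{0,\ \frac k{\zeta(d)}-K+O(k^{1/d})\Bigr\}.
\]
The congruences $x\equiv c_i\ (p_i)$ for $i<K$ define one class modulo
$p_1\cdots p_{K-1}\leq n/p_K$. This class contains at least
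$p_K^d\geq K^2>k$ points of $B_n$, so it contains some
$x\in B_n\setminus S$. For this point $V(S,x)\leq|S_{K-1}|$.
\hfill$\square$

\section{A lemma on the fullest residue classes}\label{secmax}

To bound $R_j(x)$ uniformly in $x$ we take the worst residue class
separately for each prime. The maximum is then estimated by a sum of
squares over all classes, as is done in large sieve bounds of this shape
(see for example \cite[Lemma 2]{Ha}). Let
\[
  A_m(c,p):=\#\{j\in I_m:\ a_{j1}\equiv c\ (p)\}.
\]

\begin{lemma}\label{lem2}
Almost surely we have, for all large $m$,
\[
  T_m:=\sum_{z_m<p\leq t_m}\frac1p\,\max_{0\leq c<p}A_m(c,p)\leq\frac{w_m}{m}.
\]
In particular $\sum_{j\in I_m}R_j(x)\leq w_m/m$ for all $x\in\Z^d$.
\end{lemma}

\textbf{Proof.}
The sum $\sum_cA_m(c,p)^2$ counts the pairs $j,j'\in I_m$ with
$a_{j1}\equiv a_{j'1}\ (p)$. If $j\neq j'$ and $p\leq t_m\leq N_m$, this
congruence has probability at most $2/p$ by \eqref{eqprob}. The
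Cauchy--Schwarz inequality gives
\[
  \E\max_cA_m(c,p)\leq\Bigl(\E\sum_cA_m(c,p)^2\Bigr)^{1/2}
  \leq w_m^{1/2}+2w_mp^{-1/2}.
\]
Hence
\[
  \E T_m\ll w_m^{1/2}\log t_m+w_mz_m^{-1/2}\ll\frac{w_m}{m^3}.
\]
By Markov's inequality $\Prob(T_m>w_m/m)\ll m^{-2}$, and we conclude with
the Borel--Cantelli lemma. The last assertion holds because
$\sum_{j\in I_m}R_j(x)=\sum_{z_m<p\leq t_m}A_m(x_1,p)/p$.
\hfill$\square$

\section{Deduction of Theorem \ref{th1}}\label{secconc}

The large primes have to be counted for many blocks jointly, so that the
term $\log\|x\|/\log k$ is lost only once. For $m\geq128$ put
\[
  J_m:=\bigcup_{m/2\leq l\leq m}I_l,\qquad\text{so that}\quad|J_m|\leq m^{10}.
\]
We need the next two lemmas, whose proofs are postponed to section
\ref{seclarge}.

\begin{lemma}\label{lem3}
Almost surely we have, for all large $m$ and all $x\in\Z^d$,
\[
  \sum_{j\in J_m}U_j(x)\leq\frac{(1+1/m)\log\|x\|+2^m}{m\log2-11\log m}.
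\]
\end{lemma}

\begin{lemma}\label{lem4}
Almost surely we have, for all large $m$ and all $x\in\Z^d$ with
$\log\|x\|\leq4^m$,
\[
  \sum_{j\in J_m}W_j(x)\ll\frac{\log\|x\|+2^m}{m^2}.
\]
\end{lemma}

Fix a choice of the $a_j$ for which the conclusions of Proposition
\ref{prop1} and of Lemmas \ref{lem2}, \ref{lem3} and \ref{lem4} all hold.
By enlarging $C$ we may suppose that $k$ is large. We may also suppose
that
\begin{equation}\label{eqx}
  \log\|x\|\leq k\log k,
\end{equation}
since otherwise the lower bound in Theorem \ref{th1} is negative.

Put $S:=\{s_1,\dots,s_k\}$, and let $I_m$ be the block containing the
index of the column of $s_k$. By \eqref{eqkm} we have $k\asymp2^m$ and
$\log k=m\log2+O(1)$. So \eqref{eqx} implies $\log\|x\|\leq4^m$.

Let $J$ be the set of all $j\in J_m$ with $C_j\subseteq S$. It meets each
block in an initial segment. By \eqref{eqsize}, its columns contain all
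but $O(2^{m/2}+t_m)=O(k/m)$ points of $S$.

At most one $j$ has $a_{j1}=x_1$, and if this $j$ lies in $J$, then
$M_j(x)\leq t_m$. Summing \eqref{eqdec} over the other $j\in J$, we find
\begin{multline*}
  V(S,x)\geq\sum_{j\in J}M_j(x)-t_m
   -2\sum_{m/2\leq l\leq m}t_l\sum_{j\in I_l}R_j(x)\\
   -\sum_{j\in J_m}U_j(x)-\sum_{j\in J_m}W_j(x).
\end{multline*}
From \eqref{eqsize} we get $\sum_{m/2\leq l\leq m}w_lt_l/l\ll k/m$.
Hence Proposition \ref{prop1} and Lemma \ref{lem2} give
\[
  \sum_{j\in J}M_j(x)\geq\frac k{\zeta(d)}-O\Bigl(\frac km\Bigr),\qquad
  \sum_{m/2\leq l\leq m}t_l\sum_{j\in I_l}R_j(x)\ll\frac km.
\]
The denominator in Lemma \ref{lem3} is $\log k+O(\log m)$. Together with
\eqref{eqx} this shows
\[
  \sum_{j\in J_m}U_j(x)\leq\frac{\log\|x\|}{\log k}
  +O\Bigl(\frac{k\log m}{m}\Bigr).
\]
Finally, Lemma \ref{lem4} and \eqref{eqx} bound the sum of the $W_j(x)$
by $O(k/m)$. Collecting these estimates, we arrive at
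\[
  V(S,x)\geq\frac k{\zeta(d)}-\frac{\log\|x\|}{\log k}
  -O\Bigl(\frac{k\log m}{m}\Bigr).
\]
As $m\asymp\log k$, this is Theorem \ref{th1}. \hfill$\square$

\section{Two lemmas on the large primes}\label{seclarge}

\subsection{Proof of Lemma \ref{lem3}}

The essential point is that $U_j(x)$ depends on $x$ only through
$h:=x_1$, so we have to sum over one coordinate only. We write $U_j(h)$
for it, and put $u:=2^m/m^{11}$.

Let $j\in I_l$ with $m/2\leq l\leq m$. Let $\mathcal Q$ be the set of
squarefree numbers with at most $t_l$ prime factors, none of which
exceeds $Y_l$. By the binomial theorem,
\[
  (1+u)^{U_j(h)}=\sum_{r=0}^{t_l}\binom{U_j(h)}{r}u^r
  \leq\sum_{\substack{q\in\mathcal Q\\ q\mid h-a_{j1}}}u^{\omega(q)}.
\]
This is also true for $h=a_{j1}$, where the left hand side is $1$.

Every $q\in\mathcal Q$ satisfies $q\leq Y_l^{\,t_l}=N_l$. So it divides
$h-a_{j1}$ with probability at most $2/q$, by \eqref{eqprob}. Mertens'
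theorem gives $\sum_{p\leq Y_m}1/p=2\log m+O(1)$. Thus for large $m$, and
uniformly in $h$,
\[
  \E(1+u)^{U_j(h)}\leq2\prod_{p\leq Y_m}\Bigl(1+\frac up\Bigr)
  \leq2\exp(3u\log m).
\]
Put $U(h):=\sum_{j\in J_m}U_j(h)$. The summands are independent, whence
\[
  \E(1+u)^{U(h)}\leq2^{m^{10}}\exp\Bigl(\frac{3\cdot2^m\log m}{m}\Bigr)
  \leq\exp(2^{m-1})
\]
for large $m$. Consequently
\[
  Z_m:=\sum_{h\in\Z}\frac{(1+u)^{U(h)}}{\max\{2,|h|\}^{1+1/m}}
\]
has expectation $O(m\exp(2^{m-1}))$. By Markov's inequality and the
Borel--Cantelli lemma, almost surely $Z_m\leq\exp(2^m)$ for all large
$m$. Each single term of $Z_m$ then obeys the same bound, so that
\[
  U(x_1)\log(1+u)\leq\Bigl(1+\frac1m\Bigr)\log\|x\|+2^m
\]
for all $x$. It remains to note that $\log(1+u)\geq m\log2-11\log m>0$.
\hfill$\square$

\subsection{Proof of Lemma \ref{lem4}}

Here we use the randomness of the second coordinate. The quantity
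$W_j(x)$ depends on $x$ only through $\xi:=(x_1,x_2)$, and we write
$W_j(\xi)$. Let $m$ be large, let $\log\|\xi\|\leq4^m$, and let
$j\in I_l$ with $m/2\leq l\leq m$.

Condition on $a_{j1}$. If $a_{j1}=x_1$, then $W_j(\xi)=0$. Otherwise
$0<|x_1-a_{j1}|\leq2\exp(4^m)$, so $x_1-a_{j1}$ has at most $4^m$ prime
factors greater than $Y_l$.

Let $1\leq r\leq t_l$. If $W_j(\xi)\geq r$, then for $r$ of these primes
$p$ there are numbers $1\leq i_p\leq t_l$ with
$a_{j2}\equiv x_2-i_p\ (p)$. The primes and the $i_p$ can be selected in
at most $(4^mt_l)^r\leq8^{mr}$ ways. Each selection confines $a_{j2}$ to
one class to a modulus greater than $Y_l^r$. By \eqref{eqprob} such a
class has probability at most $Y_l^{-r}+N_l^{-1}\leq2Y_l^{-r}$.

With $v:=2^{m^2/8}$ we have $Y_l\geq v^2$, and so
\[
  \Prob(W_j(\xi)\geq r)\leq2\,(8^m/v^2)^r\qquad(1\leq r\leq t_l).
\]
Since $W_j(\xi)\leq t_l$, it follows that
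\[
  \E\,v^{W_j(\xi)}\leq1+2\sum_{r\geq1}(8^m/v)^r\leq2.
\]
Put $W(\xi):=\sum_{j\in J_m}W_j(\xi)$. By independence,
\[
  Z_m':=\sum_{\substack{\xi\in\Z^2\\ \log\|\xi\|\leq4^m}}
  \frac{v^{W(\xi)}}{\|\xi\|^3}
\]
has expectation $O(2^{m^{10}})$. As before, almost surely
$Z_m'\leq\exp(2^m)$ for all large $m$. For the points $x$ in the lemma
this gives
\[
  \frac{m^2\log2}{8}\,W(\xi)\leq3\log\|x\|+2^m,
\]
as claimed. \hfill$\square$

\section{Proofs of Theorems \ref{th2} and \ref{th3}}\label{seclast}

\subsection{Proof of Theorem \ref{th2}}

Suppose that $S\subset\Z^d$ has $k$ elements and that $V(S,x)\geq1$ for
all $x\in B_n\setminus S$. If $k<2K$, then Lemma \ref{lem1} forces
$k\geq\zeta(d)K-O(K^{1/d})$. If $k\geq2K$, the same inequality holds
because $\zeta(d)<2$. Thus
\begin{equation}\label{eqlow}
  F_d(n)\geq f_d(n)\geq\zeta(d)K-O(K^{1/d}),
\end{equation}
and \eqref{eqK} gives the lower bound.

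For the upper bound write $L:=\log n$, $L_2:=\log L$, $L_3:=\log L_2$,
and take
\[
  k:=\Bigl\lceil\zeta(d)\frac L{L_2}\Bigl(1+A\frac{L_3}{L_2}\Bigr)\Bigr\rceil
\]
with a constant $A>0$. If $n$ is large in terms of $A$, then
$L/L_2\leq k\leq2L/L_2$, and so $\log k=L_2-L_3+O(1)$. The points
$s_1,\dots,s_k$ of Theorem \ref{th1} satisfy $\log\|s_i\|\ll L/L_2$, so
they lie in $B_n$. For every $x\in B_n$ that theorem gives
\[
  V(\{s_1,\dots,s_k\},x)\geq(A-O(1))\,\frac{LL_3}{L_2^2},
\]
where the implied constant does not depend on $A$. For a suitable $A$
this is positive, and then $F_d(n)\leq k$. \hfill$\square$

\subsection{Proof of Theorem \ref{th3}}

In view of \eqref{eqlow} only the upper bound is left. We need a sieve
estimate of the kind known from Mirsky's work \cite{Mi} on power-free
numbers.

\begin{lemma}\label{lem5}
Let $k\geq1$ be an integer, let $y\geq k^{1/(d+1)}$, and let a class
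$c_p$ mod $p^d$ be given for each $p\leq y$. Then the number of integers
$0\leq i<k$ which lie in none of these classes is
\[
  \frac k{\zeta(d)}+O\bigl(k^{2/(d+1)}+\pi(y)\bigr).
\]
\end{lemma}

\textbf{Proof.}
Put $D:=k^{1/(d+1)}$ and $P:=\prod_{p\leq y}p$. Let $g(i)$ be the product
of the primes $p\leq y$ with $i\equiv c_p\ (p^d)$. For $q\mid P$ there
are $k/q^d+O(1)$ values of $i$ with $q\mid g(i)$.

Let $\mathcal B$ be the set of divisors $q>D$ of $P$ with
$q/p(q)\leq D$, where $p(q)$ is the least prime factor of $q$. A
composite element of $\mathcal B$ is at most $D^2$, so
$|\mathcal B|\leq D^2+\pi(y)$.

Let $g\mid P$. Every divisor of $g$ exceeding $D$ can be written in
exactly one way as $qe$, where $q\in\mathcal B$ and all prime factors of
$e$ are less than $p(q)$. Indeed, $q$ is obtained by multiplying the
prime factors in decreasing order until the product exceeds $D$. For
fixed $q$ the sum of $\mu(e)$ over all possible $e$ is $0$ or $1$. Hence
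\[
  \Bigl|\sum_{q\mid g}\mu(q)-\sum_{q\mid g,\ q\leq D}\mu(q)\Bigr|
  \leq\#\{q\in\mathcal B:\ q\mid g\}.
\]
We sum this over $g=g(i)$, noting that every squarefree $q\leq D$
divides $P$. The number in question is therefore
\[
  k\sum_{q\leq D}\frac{\mu(q)}{q^d}
  +O\Bigl(D+|\mathcal B|+k\sum_{q>D}q^{-d}\Bigr)
  =\frac k{\zeta(d)}+O\bigl(kD^{1-d}+D^2+\pi(y)\bigr),
\]
and $kD^{1-d}=D^2=k^{2/(d+1)}$. \hfill$\square$

\bigskip
Now let $K\leq k\leq2K$ and $y:=k^{1/(d-1)}$, so that $y\leq n$ for large
$n$. For $0\leq i<k$ and a prime $p$ let $i_0,i_1,\dots$ be the digits of
$i$ in base $p$, beginning with the lowest. We choose points
$b_i=(b_{i1},\dots,b_{id})\in\Z^d$ with
\[
  b_i\equiv
  \begin{cases}
    (i_0,i_1,\dots,i_{d-1})\ (p)&\text{for }p\leq y,\\
    (0,i_0,\dots,i_{d-2})\ (p)&\text{for }y<p\leq n.
  \end{cases}
\]
In doing so we first fix $b_{i1}>n$. Then we require in addition that
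$b_{i2}$ is divisible by each of the finitely many primes $p>n$ which
divide $\prod_{h=1}^n(b_{i1}-h)$. The Chinese Remainder Theorem allows
all of this.

Let $x\in B_n$, and consider the three ranges of primes.

A prime $p>n$ hides no $b_i$ from $x$. For if $p\mid b_{i1}-x_1$, then
$p\mid b_{i2}$, whereas $p\nmid x_2$.

A prime with $y<p\leq n$ can hide a point only if $p\mid x_1$, and $x_1$
has at most $K$ prime factors. Since $p^{d-1}>k$, the $b_i$ are distinct
modulo such a prime. So these primes hide at most $K$ points in total.

A prime $p\leq y$ hides $b_i$ exactly when $i$ lies in one class mod
$p^d$ determined by $x$.

With Lemma \ref{lem5} we conclude that
\[
  V(\{b_0,\dots,b_{k-1}\},x)\geq\frac k{\zeta(d)}-K
  -O\bigl(k^{2/(d+1)}+\pi(k^{1/(d-1)})\bigr).
\]
Let $\Delta:=K/\log K$ if $d=2$, and $\Delta:=K^{2/(d+1)}$ if $d\geq3$.
The error term is $O(\Delta)$ in both cases, because
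$1/(d-1)\leq2/(d+1)$ for $d\geq3$. Take
$k=\lceil\zeta(d)K+A\Delta\rceil$ with a sufficiently large constant $A$.
For large $n$ this lies between $K$ and $2K$, and the right hand side is
positive for every $x\in B_n$. Hence $f_d(n)\leq\zeta(d)K+O(\Delta)$.
\hfill$\square$

\end{document}
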